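\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\KK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\est}{\varnothing}
\newcommand{\ih}{\tfrac1{i\hbar}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Rayleigh--Schr\"odinger series and residues]
{Rayleigh--Schr\"odinger series and residues:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
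Novelli, Paul, Sauzin and Thibon expressed the Rayleigh--Schr\"odinger
series, and more generally a normal form in any complete filtered Lie
algebra, through the residues of a Birkhoff decomposition. We give a short
self-contained proof of their theorems. The regular Birkhoff factor is built
by division with remainder in a ring of power series, and the remainders give
the normal form. The conjugacy equation holds because the coefficients of its
error term are symmetric in the last two indices of an iterated bracket.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Rayleigh--Schr\"odinger series describes, order by order, how the
eigenvalues of a quantum Hamiltonian move under a perturbation; see
\cite{kato} for the analytic theory. This note is about a formula for its
general term due to Novelli, Paul, Sauzin and Thibon \cite{NPST}, which we
first recall.

Let $H_0$ be a self-adjoint operator with an orthonormal eigenbasis $(e_j)$
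and eigenvalues $E_0(j)$, which are simple in this introduction. All
operators are taken to map the linear span $\cD$ of the $e_j$ into itself, as
finite-band operators do. Given a symmetric $V$ and a formal parameter $\mu$,
one looks for a unitary series $C=\Id+O(\mu)$ such that
\begin{equation}\label{RS}
C(H_0+\mu V)C^{-1}=H_0+\sum_{k\ge1}\mu^kN_k,\qquad [H_0,N_k]=0 .
\end{equation}
The correction of order $k$ to $E_0(j)$ is then $(e_j,N_ke_j)$.

Let $\cN$ be the set of the numbers $\ih(E_0(j)-E_0(\ell))$, and write
$V=\sum_{\lam\in\cN}V_\lam$, where
\begin{equation}\label{homog}
(e_j,V_\lam e_\ell):=
\begin{cases}
(e_j,Ve_\ell)&\text{if } E_0(j)-E_0(\ell)=i\hbar\lam,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
To each word $w=\lam_1\cdots\lam_r$ on the alphabet $\cN$, attach the Laurent
series
\[
T^{w}(\eps):=\frac1{(\lam_1+\eps)(\lam_1+\lam_2+2\eps)\cdots
(\lam_1+\dots+\lam_r+r\eps)} .
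\]
The Birkhoff decomposition of $T$ is the pair of families $U_-,U_+$
determined by $U_\pm^\est=1$ on the empty word and, on the other words, by
\[
U_+^w=\sum_{w=ab}U_-^a\,T^b,\qquad
U_-^w\in\eps^{-1}\C[\eps^{-1}],\qquad U_+^w\in\C[[\eps]].
\]
We write $\Res$ for the coefficient of $\eps^{-1}$.

\begin{theorem}[\cite{NPST}]\label{thmRS}
Problem \eqref{RS} has a solution, and every solution satisfies
\[
N_k=-\sum_{\lam_1,\dots,\lam_k\in\cN}
\bigl(\Res U_-^{\lam_1\cdots\lam_k}\bigr)\,
\ih[V_{\lam_1},\ih[V_{\lam_2},\dots\ih[V_{\lam_{k-1}},V_{\lam_k}]\dots]]
\qquad(k\ge1).
\]
\end{theorem}

Behind this formula are three more general results of \cite{NPST}: the
residues solve a universal ``mould equation'' (Theorem~\ref{thmMould}), they
give a normal form in any complete filtered Lie algebra
(Theorem~\ref{thmLie}), and the quantum normalization holds with arbitrary
multiplicities and an explicit $C$ (Theorem~\ref{thmQ}). We prove all four
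theorems, keeping their numbers, by means of two observations.

The first is that $U_+$ can be constructed before $U_-$ and without $T$, by
successive divisions with remainder (Lemma~\ref{lemDiv}). The mould equation
then holds by construction, and the uniqueness of the division gives the
required multiplicativity, called symmetrality. The proof in \cite{NPST} has
to show that $T$ is symmetral, that Birkhoff decomposition preserves this
property, and that a logarithmic derivative of $U_-$ does not depend on
$\eps$. We need none of these three steps.

The second observation is the main simplification. In \cite{NPST}, one passes
from the mould equation to the Lie algebra by a result of \cite{PS}. Its
proof, the appendix of \cite{NPST}, uses the mould logarithm, alternal
moulds, the Dynkin--Specht--Wever identity, the enveloping algebra and the
derivative of the exponential map. We replace it with the scalar identity
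\eqref{key}, which makes the unwanted terms of the conjugacy equation cancel
in pairs, simply because $[X,Y]+[Y,X]=0$.

\medskip

Section~\ref{secMould} sets up the notation and proves
Theorems~\ref{thmMould} and~\ref{thmLie}. Section~\ref{secQ} deduces
Theorems~\ref{thmQ} and~\ref{thmRS}. Section~\ref{secExt} comments on the
scope of the argument.

\medskip

Several ingredients come from earlier work. Moulds, symmetrality and the
principle stated as Lemma~\ref{lemLeib} are due to \'Ecalle \cite{Eca}. The
mould equation comes from \'Ecalle and Vallet \cite{EV}. Paul and Sauzin
\cite{PS} solve it by a recursion involving a gauge condition and an
auxiliary mould, and Murua and Sanz-Serna \cite{MS} have a parallel theory of
word series. Proving symmetrality by uniqueness over a doubled alphabet is
the ``dimould'' method of \cite{Sau}, also used in \cite{PS,NPST}. The use of
the Birkhoff decomposition of Connes and Kreimer \cite{CK} for normal forms
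is due to Menous \cite{Men}, who treats graded Lie algebras with
finite-dimensional components; that a counterterm is recovered from its
residue goes back to \cite{CK}. Lastly, the denominators of $T$ are those of
adiabatic switching \cite{GL}, where it is a known device to split off the
divergent phase of a nondegenerate state and solve directly for the regular
part (see for instance \cite{Sol}). Lemma~\ref{lemDiv} is a noncommutative
relative of that device. We have not met the cancellation argument based on
\eqref{key} elsewhere. No result of these papers is assumed below.

\section{Mould calculus and normal forms}\label{secMould}

Let $\kk$ be a field of characteristic zero. A \emph{complete filtered space}
is a $\kk$-vector space $E=E_{\ge0}\supset E_{\ge1}\supset\cdots$ which is
separated and complete for this filtration. A family in $E$ is
\emph{summable} if, for each $p$, all but finitely many of its members lie in
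$E_{\ge p}$. Such a family can be summed in any order and with any grouping.

Let $\cL$ be a complete filtered Lie algebra, so that
$[\cL_{\ge p},\cL_{\ge q}]\subset\cL_{\ge p+q}$. The data are $X_0\in\cL$, a
set $\cN$, a function $\ph\colon\cN\to\kk$ and a summable family
$(B_n)_{n\in\cN}$ in $\cL_{\ge1}$, with
\[
[X_0,B_n]=\ph(n)B_n,\qquad B:=\sum_{n\in\cN}B_n .
\]
The normalization problem asks for $N\in\cL$ and a Lie algebra automorphism
$\Psi$ such that
\begin{equation}\label{normal}
\Psi(X_0+B)=X_0+N,\qquad [X_0,N]=0 .
\end{equation}

\subsection{Moulds}

We use $m,n$ for letters, that is, elements of $\cN$, and $a,b,u,v,w$ for
words. For $w=n_1\cdots n_r$, put $r(w):=r$,
$\ph(w):=\ph(n_1)+\dots+\ph(n_r)$ and, if $r\ge1$,
\[
B_{[w]}:=[B_{n_1},[B_{n_2},\dots[B_{n_{r-1}},B_{n_r}]\dots]].
\]
The family $(B_{[w]})$ is summable: modulo $\cL_{\ge p}$, only words of
length $<p$ in finitely many letters survive.

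A \emph{mould} is a formal series $M=\sum_wM^w\,w$ in noncommuting letters.
Thus $(M_1M_2)^w=\sum_{w=ab}M_1^aM_2^b$, and $M$ is invertible if $M^\est=1$.
We set $I:=\sum_{n\in\cN}n$ and $(\na_\ph M)^w:=\ph(w)M^w$. Since $\ph$ is
additive, $\na_\ph$ is a derivation.

Take two copies $n',n''$ of each letter, and let every primed letter commute
with every doubly primed one. The monomials are now the \emph{double words}
$a'b''$, to which $r$ and $\ph$ extend additively. A mould $M$ has two
commuting copies $M'$ and $M''$. The substitution $n\mapsto n'+n''$ is an
algebra morphism $\Delta$ from moulds to series of double words. Explicitly,
$\Delta w=\sum_{a,b}\sh(a,b;w)\,a'b''$, where $\sh(a,b;w)$ counts the ways of
splitting $w$ into two complementary subwords $a$ and $b$. A mould $S$ is
\emph{symmetral} if $S^\est=1$ and $\Delta S=S'S''$, that is,
\begin{equation}\label{symm}
\sum_w\sh(a,b;w)\,S^w=S^aS^b\qquad\text{for all words }a,b.
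\end{equation}

We say that \emph{the letters act} on a complete filtered space $E$ if we are
given linear maps $x\mapsto n\cdot x$ which all raise the filtration by at
least $1$ and which, for each $p$, raise it by at least $p$ with finitely many
exceptions. Words then act by
$w\cdot x:=n_1\cdot(\cdots(n_r\cdot x))$, and $\kk$-valued moulds by
$M\cdot x:=\sum_wM^w\,w\cdot x$.

\begin{lemma}\label{lemLeib}
Suppose that the letters act on $E$, $F$ and $G$. Let
$\beta\colon E\times F\to G$ be bilinear, with
$\beta(E_{\ge p},F_{\ge q})\subset G_{\ge p+q}$ and
$n\cdot\beta(x,y)=\beta(n\cdot x,y)+\beta(x,n\cdot y)$. Then
$S\cdot\beta(x,y)=\beta(S\cdot x,S\cdot y)$ for every symmetral $\kk$-valued
mould $S$.
\end{lemma}

\begin{proof}
Iterating the hypothesis gives
$w\cdot\beta(x,y)=\sum_{a,b}\sh(a,b;w)\,\beta(a\cdot x,b\cdot y)$. Multiply
by $S^w$, sum over $w$ and use \eqref{symm}.
\end{proof}

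\subsection{Birkhoff decomposition}

Let $\KK:=\kk((\eps))=\KK_+\oplus\KK_-$, where $\KK_+:=\kk[[\eps]]$ and
$\KK_-:=\eps^{-1}\kk[\eps^{-1}]$. The function
\[
\Phi(w):=\ph(w)+r(w)\eps
\]
is additive and vanishes only on the empty word. It defines the derivation
$(\na_\Phi M)^w:=\Phi(w)M^w$ and the $\KK$-valued mould $T$ given by
\begin{equation}\label{defT}
T^\est:=1,\qquad T^{wn}:=\frac{T^w}{\Phi(wn)},\qquad
\text{so that}\quad\na_\Phi T=TI .
\end{equation}
The \emph{Birkhoff decomposition} of $T$ is the pair of moulds $(U_-,U_+)$
such that
\[
U_-T=U_+,\qquad U_\pm^\est=1,\qquad U_\pm^w\in\KK_\pm\ \text{ for }w\ne\est .
\]
It exists and is unique, because the equation says that
$U_+^w-U_-^w=\sum_{w=ab,\;b\ne\est}U_-^aT^b$, which determines both $U_+^w$
and $U_-^w$ from the values on shorter words. We define three $\kk$-valued
moulds by
\begin{equation}\label{defNRS}
N^w:=-\Res U_-^w,\qquad R^w:=r(w)N^w,\qquad S^w:=U_+^w\big|_{\eps=0}.
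\end{equation}

\subsection{Main results}

\begin{theorem}[\cite{NPST}]\label{thmMould}
The mould $S$ is symmetral, and
\[
\na_\ph S=SI-RS,\qquad\na_\ph R=0 .
\]
\end{theorem}

\begin{theorem}[\cite{NPST}]\label{thmLie}
Problem \eqref{normal} is solved by
\[
N:=\sum_{w\ne\est}N^wB_{[w]},\qquad
\Psi:=\sum_{r\ge0}\ \sum_{n_1,\dots,n_r\in\cN}
S^{n_1\cdots n_r}\ad_{B_{n_1}}\cdots\ad_{B_{n_r}} .
\]
\end{theorem}

We begin with the division lemma. It applies, with the same proof, to series
of words and to series of double words. The symbol $\sum^*$ denotes a sum
over the factorizations $w=ab$ with $a,b\ne\est$.

\begin{lemma}\label{lemDiv}
Let $J$ be a $\kk$-valued series supported in length $1$. There is exactly one
pair $(U,Q)$, where $U$ is $\KK_+$-valued and $Q$ is $\kk$-valued, such that
\begin{equation}\label{div}
U^\est=1,\qquad\na_\Phi U=UJ-QU,\qquad\na_\ph Q=0 .
\end{equation}
\end{lemma}

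\begin{proof}
On the empty word, the equations say that $U^\est=1$ and $Q^\est=0$. On
$w\ne\est$, they say that $\ph(w)Q^w=0$ and
\begin{equation}\label{rec}
\bigl(\ph(w)+r(w)\eps\bigr)U^w+Q^w=f(\eps),\qquad
\text{where }\ f:=(UJ)^w-\sum\nolimits^*Q^aU^b .
\end{equation}
By induction on the length, $f$ is a known element of $\KK_+$. If
$\ph(w)\ne0$, then $\Phi(w)$ is a unit of $\KK_+$, and the only solution is
$Q^w=0$, $U^w=f/\Phi(w)$. If $\ph(w)=0$, the only solution is $Q^w=f(0)$,
$U^w=(f-f(0))/(r(w)\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMould}]
Let $(U,Q)$ be the solution of \eqref{div} for $J=I$.

\smallskip
$\bullet$ \emph{$U$ is symmetral.}
The morphism $\Delta$ commutes with $\na_\ph$ and $\na_\Phi$, so
$(\Delta U,\Delta Q)$ solves \eqref{div} for $J=I'+I''$. So does
$(U'U'',Q'+Q'')$, because
\begin{align*}
\na_\Phi(U'U'')&=(U'I'-Q'U')U''+U'(U''I''-Q''U'')\\
&=U'U''(I'+I'')-(Q'+Q'')U'U''.
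\end{align*}
By uniqueness, $\Delta U=U'U''$.

\smallskip
$\bullet$ \emph{$U=U_+$ and $Q=R$.}
Put $P:=UT^{-1}$, so that $P^\est=1$. Applying $\na_\Phi$ to $U=PT$ gives
$UI-QPT=(\na_\Phi P)T+UI$. Hence $\na_\Phi P=-QP$, that is,
\[
\Phi(w)P^w=-Q^w-\sum\nolimits^*Q^aP^b\qquad(w\ne\est).
\]
We show by induction on $r(w)\ge1$ that $P^w\in\KK_-$, and that $P^w=0$ when
$\ph(w)\ne0$. If $\ph(w)\ne0$, then $Q^w=0$, and each term of the sum has
$\ph(a)\ne0$ or $\ph(b)\ne0$, so the right-hand side vanishes. If $\ph(w)=0$,
the right-hand side lies in $-Q^w+\KK_-$ and we divide it by $r(w)\eps$. In
both cases, $P^w\in\KK_-$ and $\Res P^w=-Q^w/r(w)$. Therefore
$(P,U)=(U_-,U_+)$ and $Q=R$.

\smallskip
The theorem follows on setting $\eps=0$ in \eqref{div} and in
$\Delta U=U'U''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLie}]
Let the letters act on $\cL$ by the derivations $\ad_{B_n}$, so that
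$\Psi(Y)=S\cdot Y$. By Lemma~\ref{lemLeib}, $\Psi$ preserves the bracket. It
is bijective because $\Psi-\Id$ raises the filtration. Next,
$[X_0,B_{[w]}]=\ph(w)B_{[w]}$, so $\na_\ph R=0$ gives $[X_0,N]=0$.

It remains to prove the conjugacy equation. Since $w\cdot B=\sum_nB_{[wn]}$
and $(wn)\cdot X_0=-\ph(n)B_{[wn]}$, we have
\begin{equation}\label{error}
\Psi(X_0+B)-X_0-N=\sum_{w,n}c^{wn}B_{[wn]},\qquad
c^{wn}:=S^w-\ph(n)S^{wn}-N^{wn}.
\end{equation}
The constant term of $\Phi(n)U_-^{wn}=(\ph(n)+\eps)U_-^{wn}$ is $-N^{wn}$.
Hence $c^{wn}$ is the constant term of
\[
U_+^w-\Phi(n)\bigl(U_+^{wn}-U_-^{wn}\bigr)
=\sum_{w=ab}U_-^a\,\bigl(T^b-\Phi(n)T^{bn}\bigr),
\]
where we used $U_+=U_-T$. By \eqref{defT},
$T^b-\Phi(n)T^{bn}=\Phi(b)T^b/\Phi(bn)$. This is zero for $b=\est$, while for
$b=um$ we get
\begin{equation}\label{key}
T^{um}-\Phi(n)T^{umn}=\frac{T^u}{\Phi(u)+\Phi(m)+\Phi(n)} .
\end{equation}
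Thus $c^n=0$, and $c^{vmn}$ is the constant term of
\[
\sum_{v=au}\frac{U_-^a\,T^u}{\Phi(u)+\Phi(m)+\Phi(n)},
\]
which is symmetric in $m$ and $n$. But $B_{[vmn]}=v\cdot[B_m,B_n]$ is
antisymmetric in $m$ and $n$. So the sum in \eqref{error} is zero.
\end{proof}

\section{Proof of Theorem~\ref{thmRS} and the degenerate case}\label{secQ}

We return to $H_0$, $\cD$ and $\cN\subset i\mathbb R$ as in
Section~\ref{intro}, now with arbitrary multiplicities. Take $\kk=\C$ and
$\ph(\lam)=\lam$. The algebra $\cA:=\End(\cD)[[\mu]]$ acts on $\cD[[\mu]]$,
and both are filtered by the order in $\mu$. The scalar product is antilinear
in its first argument, and is extended to $\cD[[\mu]]$ with $\mu$ real.

Let $B\in\mu\cA$ be symmetric, and define $B_\lam$ as in \eqref{homog}. With
$L_\lam:=\ih B_\lam$, a comparison of matrix entries gives
\begin{equation}\label{skew}
B=\sum_{\lam\in\cN}B_\lam,\qquad\ih[H_0,B_\lam]=\lam B_\lam,\qquad
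(L_{-\lam}x,y)+(x,L_\lam y)=0 .
\end{equation}
We make no finite-band assumption. For a given vector $x$ and a given $p$,
only finitely many $B_\lam x$ are nonzero modulo $\mu^p$. By iteration, each
series below becomes a finite sum when it is applied to $x$ and reduced modulo
$\mu^p$, and this is how it is defined.

\begin{theorem}[\cite{NPST}]\label{thmQ}
With the moulds \eqref{defNRS}, and writing $w=\lam_1\cdots\lam_r$, set
\begin{align*}
N&:=\sum_{w\ne\est}N^w\,
[L_{\lam_1},[L_{\lam_2},\dots[L_{\lam_{r-1}},B_{\lam_r}]\dots]],\\
\Psi(A)&:=\sum_wS^w\,[L_{\lam_1},[L_{\lam_2},\dots[L_{\lam_r},A]\dots]]
\qquad(A\in\cA),\\
C&:=\sum_wS^w\,L_{\lam_1}\cdots L_{\lam_r}.
\end{align*}
Then $C$ is unitary, $N$ is symmetric, $\Psi(A)=CAC^{-1}$, and
\[
\Psi(H_0+B)=H_0+N,\qquad[H_0,N]=0 .
\]
\end{theorem}

\begin{proof}
The series $C=\Id+O(\mu)$ is invertible. It is enough to prove the two
displayed equations together with
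\[
CA=\Psi(A)C,\qquad(Cx,Cy)=(x,y),
\]
since $N=C(H_0+B)C^{-1}-H_0$ is then symmetric. Tested on given vectors
modulo $\mu^p$, these four identities do not change if $B$ is replaced with
$\sum_{\lam\in\Lambda}B_\lam$, for a large enough finite set
$\Lambda=-\Lambda$. So we may assume that only finitely many $B_\lam$ are
nonzero.

The first two identities are then Theorem~\ref{thmLie} for $\cA$ with the
bracket $\ih[\cdot\,,\cdot]$. The third is Lemma~\ref{lemLeib} for
$\beta(A,x)=Ax$, because $L_\lam(Ax)=[L_\lam,A]x+A(L_\lam x)$.

For the fourth, write $-w:=(-\lam_1)\cdots(-\lam_r)$. As $\bar\lam=-\lam$,
complex conjugation of the coefficients sends $T^w$ to $T^{-w}$. By uniqueness
of the Birkhoff decomposition, it sends $U_\pm^w$ to $U_\pm^{-w}$, so
$\overline{S^w}=S^{-w}$. Regard the scalar product as a bilinear map
\[
\overline{\cD[[\mu]]}\times\cD[[\mu]]\to\C[[\mu]],
\]
where the bar denotes the conjugate vector space. Let $\lam$ act on these
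three spaces by $L_{-\lam}$, $L_\lam$ and $0$ respectively. Then $S$ acts on
them by $\sum_w\overline{S^w}L_{-\lam_1}\cdots L_{-\lam_r}=C$, by $C$ and by
the identity. Lemma~\ref{lemLeib} applies by \eqref{skew}, and gives
$(x,y)=(Cx,Cy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRS}]
Theorem~\ref{thmQ} with $B=\mu V$ gives a solution $(C,N)$ of \eqref{RS} in
which the coefficient of $\mu^k$ in $N$ is the stated one. Let
$(\tilde C,\tilde N)$ be another solution, and put $G:=\tilde CC^{-1}$. Then
$G(H_0+N)=(H_0+\tilde N)G$. The spectrum being simple, $N$ and $\tilde N$ are
diagonal, so the diagonal entries satisfy $G_{jj}N_{jj}=\tilde N_{jj}G_{jj}$.
Since $G_{jj}=1+O(\mu)$, we get $\tilde N=N$.
\end{proof}

\section{Extensions and remarks}\label{secExt}

The recursion \eqref{rec} computes $R$ and $S$ without producing any pole. In
the quantum case it gives $U^0=0$, $R^0=1$, $R^{0,0}=0$ and, for $\lam\ne0$,
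$U^\lam=1/(\lam+\eps)$, $R^\lam=0$, $R^{\lam,-\lam}=1/\lam$. We recover
$N_1=V_0$ and the classical second-order term
\[
N_2=\sum_{\lam\ne0}\frac1{2i\hbar\lam}[V_\lam,V_{-\lam}],\qquad
(e_j,N_2e_j)=\sum_{\ell\ne j}\frac{|(e_j,Ve_\ell)|^2}{E_0(j)-E_0(\ell)} .
\]

One may also regularize with a grading, as in \cite{Men}. Give each letter a
positive integer degree $d(n)$, extend $d$ additively, and take
$\Phi(w)=\ph(w)+d(w)\eps$. The proofs of Section~\ref{secMould} then give
Theorems~\ref{thmMould} and~\ref{thmLie} with $R^w=-d(w)\Res U_-^w$ and
$N^{wn}=-d(n)\Res U_-^{wn}$. The only changes are that one divides by
$d(w)\eps$, and that the constant term of $\Phi(n)U_-^{wn}$ acquires the
factor $d(n)$.

Finally, the cancellation in \eqref{error} uses the factorization
$U_+=U_-T$. It therefore concerns the solution of the mould equation studied
in \cite{NPST}. The statement of \cite{PS} that \emph{every} solution yields a
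normal form is bypassed here, not reproved.

\end{document}
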